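\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Nek}{\mathsf{N}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]

\title{$q$-Painlev\'e equation from partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bershtein and Shchechkin conjectured in 2016, and proved in 2018, that a Fourier series of 5d pure $SU(2)$ Nekrasov functions is a tau function of the $q$-Painlev\'e $A_7^{(1)'}$ equation. We give a short elementary proof of this theorem. Once the series is written as a sum over Maya diagrams, the bilinear equation splits into finite identities, which follow from the partial fraction expansion of a rational function.

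The same identities give the Toda-like equations for $SU(N)$ Nekrasov functions with Chern-Simons term, for every $N$, as equalities of formal series.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Motivation.}
Gamayun, Iorgov and Lisovyy \cite{GIL12} discovered that Painlev\'e tau functions can be expanded as
\begin{equation}\label{eq:tau}
\tau(\sigma,s|z)=\sum_{n\in\Z}s^n\cZ(\sigma+n|z),
\end{equation}
where $\cZ$ is a conformal block or, equivalently, a 4d Nekrasov function. The first $q$-difference version was proposed in \cite{BS16}. It says that if $\cZ$ is the 5d pure $SU(2)$ Nekrasov function with $q_1^{-1}=q_2=q$, then
\begin{equation}\label{eq:main}
\tau(\sigma,s|qz)\,\tau(\sigma,s|q^{-1}z)=\tau(\sigma,s|z)^2-z^{1/2}\,\tau(\sigma+\tfrac12,s|z)\,\tau(\sigma-\tfrac12,s|z).
\end{equation}
This is the tau form of the $q$-Painlev\'e $A_7^{(1)'}$ equation.

The proofs of \eqref{eq:main} that we know are of three kinds. Bershtein and Shchechkin \cite{BS18} deduce it from the blowup relations of Nakajima and Yoshioka \cite{NY05}; see also \cite{Sh20}. The deduction is short, but the blowup relations rest on the geometry of moduli spaces of framed sheaves. Matsuhira and Nagoya \cite{MN18} degenerate the solution of $q$-Painlev\'e VI which was built in \cite{JNS17} from the braiding of $q$-conformal blocks. Gavrylenko \cite{G25}, following the method of \cite{GL16}, turns the associated linear system into a Riemann-Hilbert problem. He proves bilinear relations for its Fredholm determinant and then identifies the minors, labelled by Maya diagrams, with the terms of \eqref{eq:tau}. His proof uses neither geometry nor representation theory, and it is the closest to ours.

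Each of these proofs passes through an auxiliary theory. Here we check \eqref{eq:main} directly on the series.

\paragraph{Method.}
There are two steps. First, the terms of \eqref{eq:tau} are labelled by subsets $P$ of the union of two lattices $\pm\sigma+\frac12+\Z$. The 1-loop and instanton factors of a term merge into one product
\begin{equation}\label{eq:Wintro}
W(P)=\prod_{x\in P,\ y\notin P}\frac1{1-q^{y-x}}.
\end{equation}
The identity behind this (Lemma \ref{lem:product}) is known from the comparison of Nekrasov functions with topological string amplitudes \cite{IKP02}, \cite{EK03}, \cite{Z03}. We prove it by counting the steps of a walk.

Second, all products in \eqref{eq:main} become sums over pairs $(P,Q)$. We show that the equation already holds for the finitely many pairs with given $P\cap Q$ and $P\cup Q$. The reason is that moving one point from $Q$ to $P$ multiplies $W(P)W(Q)$ by a ratio of two partial fraction coefficients.

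Several ideas here have earlier sources. Nekrasov and Okounkov \cite[Sec.~5]{NO03} treated the 4d series as a sum over free fermion states and noted that it obeys the Toda equation with respect to the total charge. Nekrasov sums were written as discrete matrix models in \cite{KS08}, and series over partitions were regarded as soliton tau functions in \cite{O03}. Our finite identity is a form of the classical Desnanot-Jacobi identity (see Section \ref{sec:discussion}). What we add is the observation that \eqref{eq:main} reduces to it, with no truncation and no limit.

\paragraph{Content.}
Section \ref{sec:setup} gives the definitions and states the result, Theorem \ref{thm:main}. Section \ref{sec:proof} proves the equation, and Appendix \ref{sec:conv} checks convergence. The only outside facts used are the description of a partition by its Maya diagram and, for convergence, the hook length formula.

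Section \ref{sec:more} is not needed for Theorem \ref{thm:main}. There we apply the same argument to any rank and Chern-Simons level, and then pass to the differential equation.

\section{Painlev\'e $A_7^{(1)'}$ equation and its tau function}\label{sec:setup}

\subsection{Toda-like form of the equation}

Let $q,z,s\in\mathbb{C}^*$ with $|q|\neq1$. We fix $\log q$ and $\log z$, so that all powers $q^x$, $z^x$ are defined. Write $\overline f=f(qz)$ and $\underline f=f(q^{-1}z)$. Following \cite{BS16}, \cite{BS18}, by tau functions of the Painlev\'e $A_7^{(1)'}$ equation we mean solutions of the Toda-like system
\begin{equation}\label{eq:toda}
\overline{\tau_0}\,\underline{\tau_0}=\tau_0^2-z^{1/2}\tau_1^2,\qquad
\overline{\tau_1}\,\underline{\tau_1}=\tau_1^2-z^{1/2}\tau_0^2.
\end{equation}
The square of the ratio of these two equations is the usual form $\overline G\,\underline G=(G-z)^2/(G-1)^2$ of the equation, with $G=z^{1/2}\tau_0^2/\tau_1^2$.

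\subsection{Series of Nekrasov functions}

\paragraph{Five-dimensional Nekrasov function.}
We identify a partition $\lambda$ with the set of boxes $\{(i,j):1\le j\le\lambda_i\}$ and denote its transpose by $\lambda'$. For partitions $\lambda,\mu$ and any $b=(i,j)\in\Z_{>0}^2$ put
\[
h_{\lambda,\mu}(b)=\lambda_i+\mu'_j-i-j+1 .
\]
In terms of arms and legs this is $a_\lambda(b)+l_\mu(b)+1$. For $q_1^{-1}=q_2=q$ the Nekrasov factor is
\begin{equation}\label{eq:N}
\Nek_{\lambda,\mu}(v)=\prod_{b\in\lambda}\bigl(1-vq^{-h_{\mu,\lambda}(b)}\bigr)\prod_{b\in\mu}\bigl(1-vq^{h_{\lambda,\mu}(b)}\bigr).
\end{equation}
The 1-loop factor is built from the double Pochhammer symbol $M(v)=(v;q^{-1},q)_\infty$. By definition it is invariant under $q\mapsto q^{-1}$, and
\begin{equation}\label{eq:M}
M(v)=\prod_{d\ge1}(1-vq^d)^{-d}\qquad\text{for }|q|<1 .
\end{equation}
Let $\sigma\in\mathbb{C}$ satisfy $q^{2\sigma}\notin q^{\Z}$; this only excludes the poles of the next formula. Put $\sigma_1=\sigma$, $\sigma_2=-\sigma$. The full partition function, normalized as in \cite{BS18} with $u=q^{2\sigma}$, is
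\begin{equation}\label{eq:Z}
\cZ(\sigma|z)=z^{\sigma^2}M(q^{2\sigma})M(q^{-2\sigma})
\sum_{\lambda^1,\lambda^2}\frac{z^{|\lambda^1|+|\lambda^2|}}{\prod_{\alpha,\beta=1}^2\Nek_{\lambda^\alpha,\lambda^\beta}(q^{\sigma_\alpha-\sigma_\beta})}.
\end{equation}

\paragraph{Tau function.}
\begin{thm}\label{thm:main}
Let $|q|\ne1$ and $q^{2\sigma}\notin q^{\Z}$. The series \eqref{eq:tau}, with $\cZ$ given by \eqref{eq:Z}, converges absolutely for all $s,z\ne0$ and satisfies \eqref{eq:main}. Hence $\tau_0=\tau(\sigma,s|z)$ and $\tau_1=s^{1/2}\tau(\sigma+\frac12,s|z)$ satisfy \eqref{eq:toda}.
\end{thm}

Since $\tau(\sigma+1,s|z)=s^{-1}\tau(\sigma,s|z)$, the two equations \eqref{eq:toda} are just \eqref{eq:main} at $\sigma$ and at $\sigma+\frac12$. Convergence is shown in Appendix \ref{sec:conv}. It remains to prove \eqref{eq:main}.

Pairing the second product of $\Nek_{\lambda^\alpha,\lambda^\beta}$ with the first product of $\Nek_{\lambda^\beta,\lambda^\alpha}$, we can write the denominator in \eqref{eq:Z} as
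\begin{equation}\label{eq:denom}
\prod_{\alpha,\beta}\ \prod_{b\in\lambda^\beta}\bigl[\sigma_\alpha-\sigma_\beta+h_{\lambda^\alpha,\lambda^\beta}(b)\bigr],\qquad [x]=(1-q^x)(1-q^{-x}).
\end{equation}
So $\cZ(\sigma|z)$ is invariant under $\log q\mapsto-\log q$, and so is equation \eqref{eq:main}. We therefore assume from now on that $|q|<1$.

\section{From Maya diagrams to the Toda-like equation}\label{sec:proof}

\subsection{Tau function as a sum over configurations}\label{ssec:conf}

The Maya diagram of $\lambda$ is the set $S_\lambda\subset\Z+\frac12$ of \emph{particles} $\lambda_i-i+\frac12$, $i\ge1$. Its complement in $\Z+\frac12$ consists of the \emph{holes} $j-\lambda'_j-\frac12$, $j\ge1$ \cite[Ch.~I, (1.7)]{M95}. Thus
\begin{equation}\label{eq:hph}
h_{\lambda,\mu}(i,j)=(\text{$i$-th particle of }\lambda)-(\text{$j$-th hole of }\mu).
\end{equation}
The number $h_{\lambda,\lambda}(i,j)$ is positive if and only if $i\le\lambda'_j$. Hence exactly $\lambda'_j$ particles of $\lambda$ lie to the right of its $j$-th hole.

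\begin{lemma}\label{lem:product}
For all partitions $\lambda,\mu$ and all $v\in\mathbb{C}$ we have an equality of absolutely convergent products
\begin{equation}\label{eq:product}
\prod_{x\in S_\mu,\ y\notin S_\lambda}(1-vq^{y-x})=\Nek_{\lambda,\mu}(v)\prod_{d\ge1}(1-vq^d)^d .
\end{equation}
\end{lemma}

\begin{proof}
We show that each factor $1-vq^d$, $d\in\Z$, occurs equally often on both sides. By \eqref{eq:hph} the left side is the product of $1-vq^{-h_{\mu,\lambda}(b)}$ over all $b\in\Z_{>0}^2$. The boxes $b\in\lambda$ give the first product in \eqref{eq:N}. So we need
\begin{equation}\label{eq:count}
\#\{b\notin\lambda:\ -h_{\mu,\lambda}(b)=d\}-\#\{b\in\mu:\ h_{\lambda,\mu}(b)=d\}=\max(d,0).
\end{equation}
For $x\in\Z+\frac12$ put
\[
H(x)=\#\{y\in S_\mu:\ y\ge x\}-\#\{y\in S_\lambda:\ y\ge x+d\}.
\]
As $x$ decreases from $+\infty$ to $-\infty$, the value $H(x)$ walks from $0$ to $d$. It makes finitely many nonzero steps, which are of two kinds.
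\begin{itemize}
\item $H(x)=H(x+1)+1$. Then $x$ is the $i$-th particle of $\mu$ and $x+d$ is the $j$-th hole of $\lambda$, for some $i,j$. These steps correspond bijectively to the boxes with $-h_{\mu,\lambda}(i,j)=d$. Here $H(x)=i-\lambda'_j$, so $\max(H,0)$ increases if and only if $(i,j)\notin\lambda$.
\item $H(x)=H(x+1)-1$. Then $x+d$ is the $i$-th particle of $\lambda$ and $x$ is the $j$-th hole of $\mu$. These steps correspond bijectively to the boxes with $h_{\lambda,\mu}(i,j)=d$. Here $H(x)=\mu'_j-i$, so $\max(H,0)$ decreases if and only if $(i,j)\in\mu$.
\end{itemize}
Therefore both sides of \eqref{eq:count} equal the total change of $\max(H,0)$.
\end{proof}

Let $X=X_1\sqcup X_2$, where $X_\alpha=\sigma_\alpha+\frac12+\Z$. By our assumptions the numbers $q^x$, $x\in X$, are pairwise distinct.

\begin{defn}
A configuration is a subset $P\subset X$ which contains all points with $\operatorname{Re}x\ll0$ and no points with $\operatorname{Re}x\gg0$. It is uniquely described by integers $n_\alpha$ and partitions $\lambda^\alpha$ such that
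\[
P\cap X_\alpha=a_\alpha+S_{\lambda^\alpha},\qquad a_\alpha=\sigma_\alpha+n_\alpha .
\]
Its charge, energy and weight are
\[
c(P)=\sum_\alpha n_\alpha,\qquad E(P)=\sum_\alpha\Bigl(\frac{a_\alpha^2}2+|\lambda^\alpha|\Bigr),\qquad
W(P)=\prod_{x\in P,\ y\in X\setminus P}\frac1{1-q^{y-x}}.
\]
\end{defn}

For any two configurations we have
\begin{equation}\label{eq:additive}
c(P)-c(Q)=|P\setminus Q|-|Q\setminus P|,\qquad
E(P)-E(Q)=\sum_{x\in P\setminus Q}x-\sum_{x\in Q\setminus P}x .
\end{equation}
The first formula also holds for each $n_\alpha$ separately, if only points of $X_\alpha$ are counted. Indeed, these formulas are evident for the following two moves, which together with their inverses connect all configurations:
\begin{enumerate}
\item[(a)] raising $n_\alpha$ by one when $\lambda^\alpha=\varnothing$, which adds the point $a_\alpha+\frac12$;
\item[(b)] adding a box $(i,j)$ to $\lambda^\alpha$, which moves a point from $a_\alpha+j-i-\frac12$ to $a_\alpha+j-i+\frac12$.
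\end{enumerate}

\begin{prop}\label{prop:T}
For every $c\in\Z$,
\begin{equation}\label{eq:T}
T_c(z):=\sum_{c(P)=c}s^{n_1(P)}z^{E(P)}W(P)=M(1)^2\,z^{c^2/4}\,\tau(\sigma-\tfrac c2,s|z).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:product} to the factors of $W(P)$ with $y\in X_\alpha$ and $x\in X_\beta$. We see that $W(P)$ converges absolutely to a nonzero number, namely
\begin{equation}\label{eq:W}
W(P)=\prod_{\alpha,\beta}\frac{M(q^{a_\alpha-a_\beta})}{\Nek_{\lambda^\alpha,\lambda^\beta}(q^{a_\alpha-a_\beta})}.
\end{equation}
If $c(P)=c$, then $a_1=\frac c2+\rho$ and $a_2=\frac c2-\rho$ with $\rho=\sigma-\frac c2+n_1$. Hence $E(P)=\frac{c^2}4+\rho^2+|\lambda^1|+|\lambda^2|$. The sum over $\lambda^1,\lambda^2$ is therefore $s^{n_1}M(1)^2z^{c^2/4}\cZ(\rho|z)$, and it remains to sum over $n_1\in\Z$.
\end{proof}

Thus \eqref{eq:main} is the same as
\begin{equation}\label{eq:TT}
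T_0(z)^2-T_0(qz)\,T_0(q^{-1}z)=T_1(z)\,T_{-1}(z).
\end{equation}

\subsection{Bilinear relation from partial fractions}\label{ssec:key}

Fix configurations $A\subseteq B$. Let $\Pi_c$ be the set of pairs of configurations $(P,Q)$ with
\[
P\cap Q=A,\qquad P\cup Q=B,\qquad c(P)=c,\qquad c(Q)=-c .
\]
This set is finite, because $B\setminus A$ is finite.

\begin{prop}\label{prop:key}
We have
\begin{equation}\label{eq:key}
\sum_{(P,Q)\in\Pi_0}\bigl(1-q^{E(P)-E(Q)}\bigr)W(P)W(Q)=\sum_{(P,Q)\in\Pi_1}W(P)W(Q).
\end{equation}
\end{prop}

\begin{proof}
For configurations $P,Q$ and a point $p\in X\setminus(P\cup Q)$ put
\[
f_\pm(P,Q;p)=\frac{\prod_{x\in P\setminus Q}(1-q^{\pm(x-p)})}{\prod_{x\in Q\setminus P}(1-q^{\pm(x-p)})}.
\]
By the definition of the weight,
\[
\frac{W(P\cup p)}{W(P)}=\frac{\prod_{x\in P}(1-q^{p-x})}{\prod_{y\in X\setminus(P\cup p)}(1-q^{y-p})}.
\]
Divide this by the same formula for $Q$. The numerators contribute $f_-$ and the denominators contribute $f_+$, so
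\begin{equation}\label{eq:move}
W(P)\,W(Q\cup p)\,f_+(P,Q;p)=W(P\cup p)\,W(Q)\,f_-(P,Q;p)^{-1}.
\end{equation}

Next, write $I=P\setminus Q$ and $J=Q\setminus P$. By \eqref{eq:additive}, $|I|=|J|$ on $\Pi_0$ and $|I|=|J|+2$ on $\Pi_1$. So we have the following partial fraction expansions in $t$, where the constant term is also given by \eqref{eq:additive}:
\begin{align*}
\frac{\prod_{x\in I}(1-tq^{x})}{\prod_{x\in J}(1-tq^{x})}&=q^{E(P)-E(Q)}+\sum_{p\in J}\frac{f_+(P,Q\setminus p;p)}{1-tq^{p}},&&(P,Q)\in\Pi_0,\\
\frac{\prod_{x\in J}(1-tq^{-x})}{\prod_{x\in I}(1-tq^{-x})}&=\sum_{p\in I}\frac{f_-(P\setminus p,Q;p)^{-1}}{1-tq^{-p}},&&(P,Q)\in\Pi_1 .
\end{align*}
At $t=0$ they become
\[
1-q^{E(P)-E(Q)}=\sum_{p\in J}f_+(P,Q\setminus p;p),\qquad 1=\sum_{p\in I}f_-(P\setminus p,Q;p)^{-1}.
\]
Insert the first formula into the left side of \eqref{eq:key} and rename $Q\setminus p$ as $Q$. Insert the second into the right side and rename $P\setminus p$ as $P$. Both sides become sums over the same triples $(P,Q,p)$, namely those with
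\[
p\in B\setminus A,\qquad P\cap Q=A,\qquad P\cup Q=B\setminus p,\qquad c(P)=0,\qquad c(Q)=-1 .
\]
The two summands are the two sides of \eqref{eq:move}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $P\cap Q=A$ and $P\cup Q=B$, then $P\setminus A=B\setminus Q$. So by \eqref{eq:additive}
\[
s^{n_1(P)+n_1(Q)}z^{E(P)+E(Q)}=s^{n_1(A)+n_1(B)}z^{E(A)+E(B)} .
\]
Multiply \eqref{eq:key} by this number and sum over all $A\subseteq B$. The terms may be regrouped, because the series $T_c$ converge absolutely (Appendix \ref{sec:conv}). The result is \eqref{eq:TT}.
\end{proof}

\section{Other Toda-like equations}\label{sec:more}

\subsection{Higher rank and Chern-Simons term}\label{ssec:CS}

Let $N\ge1$ and $m\in\Z$. Take $\boldsymbol\sigma\in\mathbb{C}^N$ with $\sum\sigma_\alpha=0$ and $q^{\sigma_\alpha-\sigma_\beta}\notin q^\Z$ for $\alpha\ne\beta$. The $SU(N)$ partition function at level $m$ is
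\[
\cZ_m(\boldsymbol\sigma|z)=z^{\frac12\sum\sigma_\alpha^2}\,q^{-\frac m6\sum\sigma_\alpha^3}\prod_{\alpha\neq\beta}M(q^{\sigma_\alpha-\sigma_\beta})
\sum_{\lambda^1,\dots,\lambda^N}\frac{\prod_\alpha\prod_{(i,j)\in\lambda^\alpha}\bigl(zq^{-m(\sigma_\alpha+j-i)}\bigr)}{\prod_{\alpha,\beta}\Nek_{\lambda^\alpha,\lambda^\beta}(q^{\sigma_\alpha-\sigma_\beta})}.
\]
The sign of $m$ is chosen as in \cite{BS18}. With $\mathbf 1=(1,\dots,1)$ and $\mathbf s^{\mathbf n}=\prod s_\alpha^{n_\alpha}$, put
\[
\tau_{m;k}(z)=\sum_{\mathbf n\in\Z^N,\ \sum n_\alpha=-k}\mathbf s^{\mathbf n}\,\cZ_m\bigl(\boldsymbol\sigma+\mathbf n+\tfrac kN\mathbf 1\big|z\bigr),\qquad k\in\Z .
\]
In this section all series are formal. The exponent of $z$ has positive definite quadratic part in $\mathbf n$. Hence in a product of two such series each monomial in $\mathbf s$ and $z$ receives finitely many contributions.

\begin{thm}\label{thm:CS}
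For $|q|\neq1$ and all $N,m,k$ we have the identity of formal series
\begin{equation}\label{eq:CS}
\tau_{m;k}(qz)\,\tau_{m;k}(q^{-1}z)=\tau_{m;k}(z)^2-z^{1/N}\tau_{m;k+1}(q^{m/N}z)\,\tau_{m;k-1}(q^{-m/N}z).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:denom} the statement is invariant under $(\log q,m)\mapsto(-\log q,-m)$, so we may take $|q|<1$. We may also take $k=0$. Indeed, if $\sum n_\alpha=-k$, then replacing $\boldsymbol\sigma$ by $\boldsymbol\sigma+\mathbf n+\frac kN\mathbf 1$ turns each $\tau_{m;l}$ into $\mathbf s^{-\mathbf n}\tau_{m;k+l}$.

Define configurations in $X=X_1\sqcup\dots\sqcup X_N$ as before. The proofs of \eqref{eq:additive}, \eqref{eq:W} and Proposition \ref{prop:key} did not use the number of lattices. Put
\[
F(P)=\sum_\alpha\Bigl(\frac{a_\alpha^3}6+\sum_{(i,j)\in\lambda^\alpha}(a_\alpha+j-i)\Bigr),\qquad
T_c(z)=\sum_{c(P)=c}\mathbf s^{\mathbf n(P)}z^{E(P)}q^{-mF(P)}W(P).
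\]
The moves (a) and (b) show that $F$ obeys the same rule \eqref{eq:additive} as $E$, with the summand $x$ replaced by $\frac{x^2}2+\frac1{24}$. So $F(P)+F(Q)$ depends only on $P\cap Q$ and $P\cup Q$, and \eqref{eq:TT} follows from Proposition \ref{prop:key} as above.

For $c(P)=c$, let $E_0,F_0$ be the values of $E,F$ with $a_\alpha$ replaced by $a_\alpha-c/N$. Since these numbers add up to zero,
\[
E=E_0+\frac{c^2}{2N},\qquad F=F_0+\frac cN E_0+\frac{c^3}{6N^2}.
\]
Together with \eqref{eq:W} this gives
\[
T_c(z)=M(1)^N\,z^{c^2/(2N)}\,q^{-mc^3/(6N^2)}\,\tau_{m;-c}(q^{-mc/N}z).
\]
Substituting into \eqref{eq:TT}, we get \eqref{eq:CS} for $k=0$.
\end{proof}

Note that $\tau_{m;k+N}=(s_1\cdots s_N)^{-1}\tau_{m;k}$. For $0\le m\le N$ the equations \eqref{eq:CS} are, up to normalization, those conjectured by Bershtein, Gavrylenko and Marshakov \cite{BGM18}. The case $N=2$ was proved in \cite{BS18}; it includes the $q$-Painlev\'e $A_7^{(1)}$ equation at $m=1$. The case $N>2$ was left open there.

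\subsection{Continuous limit}

We recall how the differential equation follows, by the limit used in \cite{BS16}. Put $C(\sigma)=M(q^{2\sigma})M(q^{-2\sigma})$. Formula \eqref{eq:M} gives $M(qv)M(q^{-1}v)=M(v)^2/(1-v)$, and hence
\begin{equation}\label{eq:Crec}
C(\sigma+\tfrac12)\,C(\sigma-\tfrac12)=C(\sigma)^2/[2\sigma].
\end{equation}
The 4d Nekrasov function is obtained from \eqref{eq:Z} and \eqref{eq:denom} by replacing $[x]$ with $-x^2$ and $C(\sigma)$ with $C_0(\sigma)=1/\bigl(\mathsf G(1+2\sigma)\mathsf G(1-2\sigma)\bigr)$. Here $\mathsf G$ is the Barnes function. Since $\mathsf G(1+x)=\Gamma(x)\mathsf G(x)$, relation \eqref{eq:Crec} survives this replacement.

\begin{prop}
Let $2\sigma\notin\Z$, and let a prime denote $z\,d/dz$. The formal series \eqref{eq:tau} built from the 4d function satisfies the Toda-like form of Painlev\'e III($D_8^{(1)}$),
\[
\tau\tau''-(\tau')^2=-z^{1/2}\,\tau(\sigma+\tfrac12,s|z)\,\tau(\sigma-\tfrac12,s|z).
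\]
\end{prop}

\begin{proof}
Let $q=e^{-R}$ with $R\to0^+$, so that $[x]/R^2\to-x^2$. Equation \eqref{eq:main} is preserved if each $\cZ(\sigma+\frac k2|z)$, $k\in\Z$, is multiplied by $\xi\eta^k$, because this amounts to $s\mapsto s\eta^2$. Choose $\xi,\eta$, depending on $R$, so that
\[
\gamma_k=\xi\eta^kR^{(2\sigma+k)^2}C(\sigma+\tfrac k2)
\]
equals $C_0(\sigma+\frac k2)$ for $k=0,1$. By \eqref{eq:Crec}, $\gamma_{k+1}\gamma_{k-1}=\gamma_k^2R^2/[2\sigma+k]$, so $\gamma_k\to C_0(\sigma+\frac k2)$ for all $k$. Thus $\xi\eta^k\cZ(\sigma+\frac k2|R^4z)$ tends termwise to the 4d function. Now take \eqref{eq:main} at $R^4z$, move $\tau^2$ to the left, divide by $R^2$, and let $R\to0$ in each coefficient.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Determinants.}
Proposition \ref{prop:key} has a classical explanation. Suppose that $X$ is finite, and put $\omega_x=\prod_{y\neq x}(1-q^{y-x})^{-1}$ and $\phi(z)=\sum_x\omega_xz^x$. Then $W(P)=\prod_{x\in P}\omega_x\prod_{\{x,y\}\subset P}[x-y]$, and the Cauchy-Binet formula gives
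\[
\sum_{|P|=n}W(P)\prod_{x\in P}z^x=\det\bigl(\phi(q^{i-j}z)\bigr)_{i,j=1}^n .
\]
The analog of \eqref{eq:TT} is the Desnanot-Jacobi identity for these Toeplitz determinants. For matrix model solutions of $q$-Painlev\'e VI at special values of the parameters, see \cite{MM17}.

\paragraph{Matter fields.}
Identity \eqref{eq:key} remains true if the weight is multiplied by a factor $g(P)$ such that $g(P)g(Q)=g(P\cap Q)g(P\cup Q)$. The Chern-Simons term is one such factor. We expect that fundamental matter can be handled in the same way, but we have not done this here.

\paragraph{General $q_1,q_2$.}
The condition $q_1q_2=1$ is essential for the product form \eqref{eq:Wintro}. In particular, our argument does not give the factorization of $\tau$ into two tau functions of central charge $-2$, which is a separate result of \cite{BS18}.

\appendix

\section{Convergence of the series}\label{sec:conv}

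Convergence goes back to \cite{BS16}; we include a proof to keep the paper self-contained. Let $|q|<1$ and $q^{2\sigma}\notin q^\Z$. The numbers $[2\sigma+k]$ for $k\in\Z$, and $[k]$ for $k\neq0$, are nonzero and grow exponentially with $|k|$. So there is $\delta>0$ such that
\[
|[\pm2\sigma+k]|\ge\delta,\qquad |[k]|\ge\delta k^2\qquad\text{for all }k\in\Z .
\]
Consider the denominator \eqref{eq:denom} of $\cZ(\sigma+n|z)$. Each box contributes one factor $[\pm2\sigma+k]$ and one factor $[h]$, where $h$ is its hook length. The hook length formula gives $\sum_{|\lambda|=k}\prod_{b\in\lambda}h_{\lambda,\lambda}(b)^{-2}=1/k!$. Therefore the absolute values of the terms of the sum over $\lambda^1,\lambda^2$ add up to at most $\exp(2|z|/\delta^2)$, uniformly in $n$.

By \eqref{eq:Crec}, the second difference of the sequence $\log|C(\sigma+\frac k2)|$ equals $-\log|[2\sigma+k]|$. This tends to $-\infty$ as $k\to\pm\infty$, and hence $n^{-2}\log|C(\sigma+n)|\to-\infty$ as $n\to\pm\infty$. On the other hand, $\log|s^nz^{(\sigma+n)^2}|=O(n^2)$. So the sum over $n,\lambda^1,\lambda^2$ converges absolutely, and locally uniformly in $s$ and $\log z$. The same holds for every $\sigma-\frac c2$, $c\in\Z$, and thus for the series $T_c$ in \eqref{eq:T}.

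\end{document}
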